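\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Inverse scattering for Kerr media with finitely many incident waves}
\author{Claude}
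\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider scattering by a compactly supported Kerr medium in $\R^d$, $d=2,3$, at one fixed wave number, when finitely many incident waves can be superposed and only their amplitudes can be varied. We prove that any two plane waves of arbitrarily small amplitude determine the support of a focusing or defocusing medium, at every wave number. If the medium is homogeneous near its boundary, then $d+1$ incident waves, which depend only on the support and the wave number, determine both the linear index and the Kerr coefficient as bounded measurable functions. This second result holds for defocusing media at every wave number from high intensity data, and for media of either sign from small amplitude data below an explicit wave number. The proofs rest on the saturation of the interior field at infinite intensity.
\end{abstract}

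{\small\noindent Mathematics subject classifications (MSC2010): 35R30, (35J61, 78A46)\\
Short title: Kerr media and finitely many incident waves}

\section{Introduction}
In a Kerr medium the squared refractive index is $1+q_0(x)+q_1(x)|u|^2$, where $u$ is the time-harmonic field \cite{Boyd}. The inverse medium problem asks for $q_0$, $q_1$ and their support $D$, given far field patterns of scattered waves at a fixed wave number $k$.

Griesmaier, Kn\"oller and Mandel \cite{GKM} proved that the far field patterns of all small Herglotz incident waves determine $q_0$ and $q_1$, and they gave two characterizations of $D$ from these data (see also \cite{Fur}). Their uniqueness proof differentiates the data at zero amplitude. Higher order linearization is also the main tool for semilinear boundary value problems in \cite{FO,LLLS}, while \cite{IS,JNS} linearize at nonzero solutions. The nonlinearity allows one to reduce the set of receivers to a single point \cite{ST}, and to recover a Kerr coefficient from backscattering or fixed angle data \cite{ELLPT}. In these works the inputs span an infinite dimensional space, or the wave number varies. Randomly drawn inputs are considered in \cite{Rand}, and large affine data for the infinity Laplacian in \cite{Lin}.

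We ask whether a finite dimensional space of incident fields suffices. For a linear medium such a space yields finitely many functions of $d-1$ variables. Accordingly, uniqueness results for finitely many inputs use size restrictions \cite{CS}, corners \cite{HSV}, or finite dimensional classes of unknowns \cite{AS}. The same count applies to any finite number of derivatives of the Kerr data at zero amplitude. A positive answer therefore has to use the full dependence on the amplitudes.

Our first result, Theorem~\ref{thm:Support}, states that small superpositions of any two plane waves determine $D$. We assume that $D$ is smooth with connected exterior, and that $q_1$ has a known sign, is bounded away from zero in $D$, and is Lipschitz near $\di D$. There is no restriction on $k$, on the size of $D$, or on the real bounded contrast $q_0$ in $D$. For a homogeneous scatterer the same data also determine $q_0$ and $q_1$.

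Our second result, Theorem~\ref{thm:Index}, concerns media that are constant near the boundary, with unknown constants, and merely bounded and measurable inside. We construct $d+1$ Herglotz waves, depending only on $D$ and $k$, whose superpositions distinguish such a medium from every other one of the same sign. For a ball these are the monopole and the dipoles. For defocusing media this holds at every wave number if high intensities are available. For media of either sign small amplitudes suffice if $k^2(1+q_0)$ does not exceed the first Dirichlet eigenvalue of $D$. To our knowledge, these are the first results that recover general shapes and coefficients from a finite dimensional space of incident fields at one wave number.

The data are analytic in the intensity, and a negative intensity turns a focusing medium into a defocusing one. We continue the data to infinite intensity, where the medium behaves like a sound-soft obstacle. The first correction involves the square root of the normal derivative $f$ of the obstacle field. Its singularities at the zeros of $f$ reveal $\di D$. Inside $D$ the field saturates, and its limit $U$ is the same for all incident fields with $f>0$. The fields approach $U$ in directions given by $f^{-1/2}$ and by quotients of such normal derivatives. Although $f$ ranges over a finite dimensional set, these functions have dense span. They produce the complete Cauchy data of the two Schr\"odinger operators that arise by linearization at $U$.

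Several ingredients are classical. Saturation goes back to Keller and Osserman \cite{Kel,Oss}, and fields like $U$ have been studied in \cite{BM,LN}. Our lower bound for the energy of the boundary layer follows Modica \cite{Mod}, and the analytic continuation is due to Dancer \cite{Dan}. Global continuation for the direct problem appears in \cite{CEW}. The final step uses the solution of the linear Calder\'on problem \cite{BIY,Buk,NSU,SU}.

Section~\ref{sec:Setting} treats the direct problem and the continuation of the data, and Section~\ref{sec:Layer} the boundary layer. The support is determined in Section~\ref{sec:Support}. In Section~\ref{sec:Saturation} we linearize at the saturated field, and in Section~\ref{sec:Index} we determine the refractive index.

\section{The nonlinear scattering problem}
\label{sec:Setting}
Let $d\in\{2,3\}$ and $k>0$. An \emph{incident field} is an entire solution $u^i$ of $\Delta u^i+k^2u^i=0$. The total field $u\in H^2_{\rm loc}(\R^d)$ satisfies
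\begin{equation}\label{eq:Kerr}
\Delta u+k^2(1+q_0+q_1|u|^2)u=0\quad\text{in }\R^d,\qquad u-u^i\ \text{is radiating}.
\end{equation}
By elliptic regularity $u\in C^1(\R^d)$. The far field pattern of $u-u^i$ is
\[
u^\infty(\widehat x)=k^2\int_D(q_0+q_1|u|^2)\,u\,e^{-\rmi k\widehat x\cdot y}\,dy,\qquad \widehat x\in S^{d-1}.
\]

\begin{assumption}\label{ass:Medium}
A \emph{Kerr medium} is a triple $(D,q_0,q_1)$ with the following properties.
\begin{itemize}
\item[(i)] $D$ is a nonempty bounded open set with $C^\infty$ boundary, and $\R^d\setminus\ol D$ is connected.
\item[(ii)] $q_0,q_1\in L^\infty(\R^d)$ are real-valued and vanish outside $D$.
\item[(iii)] For some $c>0$, either $q_1\ge c$ in $D$ (\emph{focusing}) or $q_1\le-c$ in $D$ (\emph{defocusing}).
\item[(iv)] $q_1$ is Lipschitz in a collar $\{x\in D: \operatorname{dist}(x,\di D)<\delta\}$.
\end{itemize}
The medium is \emph{homogeneous near the boundary} if $q_0$ and $q_1$ are locally constant in a collar.
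\end{assumption}

We fix $\varrho\in C^\infty(\ol D)$, positive in $D$ and equal to the distance to $\di D$ in a collar. There we use normal coordinates $(y,\varrho)$ with $y\in\di D$. The outer normal is $\nu$, and
\[
P:=k^2(1+q_0),\qquad Q:=k^2|q_1|,\qquad \kappa:=\sqrt{Q/2}\ \text{ in the closed collar}.
\]
Quantities that belong to a second medium carry a tilde. Unlabeled norms are $L^2(D)$-norms.

Let $\Phi_k$ be the outgoing fundamental solution. For $\mu\in\R$ and $w\in C(\ol D)$ put
\begin{equation}\label{eq:LS}
\Gcal(\mu,w):=w-u^i-\Phi_k*\bigl((k^2q_0-\mu Q|w|^2)w\bigr).
\end{equation}
For $\lambda>0$, the field $u=\lambda w$ extends to a solution of \eqref{eq:Kerr} with incident field $\lambda u^i$ if and only if $\Gcal(\mu,w)=0$. Here $\mu=\lambda^2$ for a defocusing medium and $\mu=-\lambda^2$ for a focusing one. We regard $C(\ol D)$ as a real Banach space, so that $\Gcal$ is polynomial. The linear Lippmann--Schwinger operator $\di_w\Gcal(0,\cdot)$ is invertible \cite{CK}. Hence there is a real analytic curve of zeros $w(\mu)$ for $\mu$ near $0$. It gives the small solutions of \cite{GKM}, and we denote their far field patterns by $F(\lambda u^i)$.

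Let $\Vcal$ be a complex linear space of incident fields. Two media have the \emph{same small data on $\Vcal$} if, for every $u^i\in\Vcal$, we have $F(\lambda u^i)=\wt F(\lambda u^i)$ for all sufficiently small $\lambda>0$.

To a medium of either sign we associate the \emph{defocusing problem}
\begin{equation}\label{eq:Defoc}
\Delta u+Pu-Q|u|^2u=0\quad\text{in }\R^d,\qquad u-\lambda u^i\ \text{is radiating}.
\end{equation}
Let $u^D$ be the total field for the sound-soft obstacle $D$ and the incident field $u^i$, and put
\[
f:=\di_\nu u^D\in C^\infty(\di D).
\]
If $u^i\ne0$, then $f$ does not vanish on any open subset of $\di D$. Otherwise $u^D=0$ by Holmgren's theorem, and $u^i$ would be both entire and radiating.

Let $\Lambda$ be the Dirichlet-to-Neumann map for radiating solutions in $\R^d\setminus\ol D$. It differs from $-\sqrt{-\Delta_{\di D}}$ by an operator of order zero, and thus
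\begin{equation}\label{eq:DN}
\real\langle\Lambda v,v\rangle\le C\|v\|^2_{L^2(\di D)},\qquad
|\langle\Lambda v,v'\rangle|\le C\|v\|_{L^2(\di D)}\|v'\|_{H^1(\di D)}.
\end{equation}
Outside $D$ the field $u-\lambda u^D$ is radiating and has the same trace as $u$. So every solution of \eqref{eq:Defoc} satisfies, for all $v\in H^1(D)$,
\begin{equation}\label{eq:Weak}
\int_D\bigl(\nabla u\cdot\nabla\ol v+Q|u|^2u\ol v\bigr)-\lambda\int_{\di D}f\ol v=\int_DPu\ol v+\langle\Lambda u,v\rangle.
\end{equation}

\begin{lemma}\label{lmm:Energy}
For all $v\in H^1(D)$,
\begin{equation}\label{eq:Trace}
\frac13\int_{\di D}\kappa|v|^3\le\int_D\Bigl(\frac12|\nabla v|^2+\frac14Q|v|^4\Bigr)+C\int_D|v|^3.
\end{equation}
Every solution of \eqref{eq:Defoc} satisfies, with $C$ depending only on the medium and a bound for $|f|$,
\begin{equation}\label{eq:Energy}
\|\nabla u\|^2+\|u\|^4_{L^4(D)}+\|u\|^3_{L^3(\di D)}\le C(1+\lambda^{3/2}).
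\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be a smooth vector field supported in the closed collar, with $|X|\le1$ and $X=\nu$ on $\di D$. Integrating $\frac13\dive(\kappa|v|^3X)$ and using $\kappa|v|^2|\nabla v|\le\frac12|\nabla v|^2+\frac14Q|v|^4$ gives \eqref{eq:Trace}. Let $\Ecal=1+\|\nabla u\|^2+\|u\|^4_{L^4(D)}$. Then $\|u\|_{L^3(\di D)}\le C\Ecal^{1/3}$, and \eqref{eq:Weak} with $v=u$ yields $\Ecal\le C(\Ecal^{2/3}+\lambda\Ecal^{1/3})$.
\end{proof}

We call a real function $v$ a subsolution if $\Delta v+Pv-Qv^3\ge0$ weakly, and a supersolution if the reverse inequality holds. The following comparison principle is standard (cf.\ \cite{BO}). It holds for any bounded $P$ and any bounded $Q\ge0$.

\begin{lemma}\label{lmm:Comparison}
Let $\Omega$ be bounded and open. Let $v_-\ge0$ be a subsolution and $v_+>0$ a supersolution in $C(\Omega)\cap H^1_{\rm loc}(\Omega)$. If $\limsup_{x\to\di\Omega}v_-/v_+\le1$, then $v_-\le v_+$.
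\end{lemma}

\begin{proof}
The quotient $r=v_-/v_+$ satisfies $\dive(v_+^2\nabla r)\ge Qv_-v_+(v_-^2-v_+^2)$. Testing with the compactly supported function $(r-1-\eta)_+$, $\eta>0$, shows that this function vanishes.
\end{proof}

Since $Q$ is bounded below in $D$, there is $B_0$ such that
\begin{equation}\label{eq:Barrier}
B/(\eps+\varrho)\ \text{ is a supersolution in $D$ for all $B\ge B_0$ and $0<\eps\le1$.}
\end{equation}
By Kato's inequality the modulus of a solution of \eqref{eq:Defoc} is a subsolution. Letting $\eps\to0$ we obtain the Keller--Osserman bound, which does not depend on the incident field:
\begin{equation}\label{eq:KO}
|u|\le B_0/\varrho\quad\text{in }D.
\end{equation}

Problem \eqref{eq:Defoc} need not be uniquely solvable. Nevertheless, equality of small data propagates to all amplitudes.

\begin{proposition}\label{pro:Continuation}
Suppose that two Kerr media of the same sign have the same small data on $\Vcal$. Then, for every $u^i\in\Vcal$ and every $\lambda>0$, their defocusing problems have solutions $u$ and $\wt u$ with $u^\infty=\wt u^\infty$. In particular, \eqref{eq:Defoc} always has a solution.
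\end{proposition}

\begin{proof}
Consider zeros $(\lambda^2,w)$ of $\Gcal$ with $\lambda$ bounded. By \eqref{eq:Energy} the fields $u=\lambda w$ are bounded in $H^1(D)\subset L^6(D)$, and then by \eqref{eq:LS} in $H^2(D)$. As $\lambda\to0$, each limit point solves \eqref{eq:Defoc} with zero incident field. The coefficients are real, so such a solution has no energy flux, and it vanishes by Rellich's lemma and unique continuation. Thus $\mu Q|w|^2=Q|u|^2\to0$ uniformly. Reading \eqref{eq:LS} as a linear equation for $w$ we find $w\to w(0)$. Hence the zeros are bounded when $\mu\ge0$ is bounded, and for some $\mu_0>0$ all zeros with $0<\mu<\mu_0$ lie on the local curve. The same holds for the second medium.

We use the following form of Dancer's continuation theorem (see \cite{Dan}, \cite[Thm.~9.1.1]{BT} and \cite[Thm.~6.1]{CWW}). Let $\mathcal X$ be a real Banach space and $\mathcal H:(0,\infty)\times\mathcal X\to\mathcal X$ real analytic, with $\di_w\mathcal H$ Fredholm of index zero. Suppose that closed bounded sets of zeros away from $\mu=0$ are compact. Let $\mathcal C_0$ be a curve of zeros, parametrized by $0<\mu<\mu_0$, along which $\di_w\mathcal H$ is invertible. Then $\mathcal C_0$ is the initial part of a continuous curve of zeros $(\mu_s,w_s)$, $s>0$. This curve has a real analytic reparametrization near each $s$, it does not meet $\mathcal C_0$ for large $s$, and $\mu_s+\mu_s^{-1}+\|w_s\|_{\mathcal X}\to\infty$.

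We apply this to $\mathcal H(\mu,w,\wt w)=(\Gcal(\mu,w),\wt\Gcal(\mu,\wt w))$. The hypotheses hold because the volume potential is compact. By the first paragraph $\mu_s\to\infty$. The difference of the two far field patterns is a polynomial function of $(\mu,w,\wt w)$. By assumption it vanishes on the local curve on one side of $\mu=0$. By analyticity it vanishes on both sides, and then along the entire curve. The last assertion follows by taking two equal media.
\end{proof}

\section{The high intensity limit}
\label{sec:Layer}
From now on we write $\lambda=\eps^{-2}$. The profile $1/(\kappa(\varrho+\eps\ell))$ solves $u''=Qu^3$ for constant $Q$, and it satisfies $\di_\nu u=\kappa u^2$. This suggests the definitions
\[
b:=\frac{f}{\sqrt{\kappa|f|}},\qquad \ell:=\frac1{\sqrt{\kappa|f|}}\qquad\text{on }\di D,
\]
with $b=0$ where $f=0$. The next result applies to every solution, regardless of uniqueness.

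\begin{proposition}\label{pro:Layer}
Let $u_\eps$ be any solution of \eqref{eq:Defoc} with $\lambda=\eps^{-2}$.
\begin{itemize}
\item[(a)] For fixed $u^i$ we have $\eps u_\eps\to b$ in $L^3(\di D)$ as $\eps\to0$.
\item[(b)] Suppose that $|f|\ge1/M$ and $\|f\|_{C^1(\di D)}\le M$. For $S>0$ and small $\eps$,
\[
\Bigl\|\eps u_\eps(y,\eps s)-\frac{f/|f|}{\kappa(s+\ell)}\Bigr\|_{L^2(\di D\times(0,S))}\le C_{M,S}\,\eps^{1/4}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We write $u=u_\eps$ and introduce the convex functionals
\[
J(v)=\int_D\Bigl(\frac12|\nabla v|^2+\frac14Q|v|^4\Bigr)-\eps^{-2}\real\int_{\di D}f\ol v,\qquad
j(\beta)=\int_{\di D}\Bigl(\frac13\kappa|\beta|^3-\real f\ol\beta\Bigr).
\]
Since $\kappa|b|b=f$, uniform convexity gives $j(\beta)-j(b)\ge c\|\beta-b\|^3_{L^3(\di D)}$. By \eqref{eq:Energy} we have $\int_D|u|^3\le C\eps^{-9/4}$, so \eqref{eq:Trace} yields
\[
\eps^3J(u)\ge j(\eps u)-C\eps^{3/4}.
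\]

Let $\beta$ be a Lipschitz function on $\di D$, and let $\chi(\varrho)$ be a cutoff for the collar. Put
\[
v(y,\varrho):=\frac{\chi(\varrho)\,\beta(y)}{\eps+\kappa(y)|\beta(y)|\varrho}.
\]
Then $v$ and its tangential gradient are $O(\eps^{-1})$. With $Q$ frozen at the boundary and without the cutoff, the energy along a normal is
\[
\int_0^\infty\frac{\kappa^2|\beta|^4}{(\eps+\kappa|\beta|\varrho)^4}\,d\varrho=\frac{\kappa|\beta|^3}{3\eps^3}.
\]
The variation of $Q$ and of the volume element is $O(\varrho)$ and contributes $O(\eps^{-2})$. Hence $\eps^3J(v)\le j(\beta)+C_\beta\eps$, where $C_\beta$ depends on the Lipschitz norm of $\beta$.

By convexity, \eqref{eq:Weak}, \eqref{eq:DN} and \eqref{eq:Energy},
\[
J(v)-J(u)-\tfrac12\|\nabla(v-u)\|^2\ge\real\Bigl(\int_DPu\,\ol{(v-u)}+\langle\Lambda u,v-u\rangle\Bigr)\ge-C_\beta\eps^{-2}.
\]
Combining the three estimates we arrive at
\[
\tfrac12\eps^3\|\nabla(u-v)\|^2+c\|\eps u-b\|^3_{L^3(\di D)}\le j(\beta)-j(b)+C_\beta\eps^{3/4}.
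\]
Part (a) follows by letting $\eps\to0$ and then $\beta\to b$. In (b) we may take $\beta=b$. The function in question is then $\eps(u-v)(y,\eps s)$. Its trace at $s=0$ is $O(\eps^{1/4})$ in $L^2(\di D)$, and the squared $L^2$-norm of its $s$-derivative is at most $C\eps^3\|\nabla(u-v)\|^2\le C\eps^{3/4}$.
\end{proof}

\section{Uniqueness for the support}
\label{sec:Support}

\begin{theorem}\label{thm:Support}
Let $k>0$, and let $\Vcal$ be any space of incident fields with $\dim\Vcal\ge2$. Suppose that two Kerr media of the same sign have the same small data on $\Vcal$. Then
\[
D=\wt D\qquad\text{and}\qquad q_1=\wt q_1\ \text{ on }\di D.
\]
If both media are homogeneous near the boundary, then they coincide in a collar.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:Continuation}, for every $u^i\in\Vcal$ and all small $\eps$ there are solutions $u_\eps$, $\wt u_\eps$ of the two defocusing problems with equal far field patterns. This is the only property that we use. By Rellich's lemma they coincide in the unbounded component $\Omega$ of the complement of $\ol D\cup\ol{\wt D}$.

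Outside $D$ we have $u_\eps=\eps^{-2}u^D+\eps^{-1}z_\eps$, where $z_\eps$ is the radiating solution with boundary values $\eps u_\eps$. By Proposition~\ref{pro:Layer}(a), $z_\eps$ converges locally uniformly in $\R^d\setminus\ol D$ to the radiating solution $z$ with boundary values $b$. As $b$ is continuous, $z$ is continuous up to $\di D$. Comparing powers of $\eps$ gives
\[
u^D=u^{\wt D}\qquad\text{and}\qquad z=\wt z\qquad\text{in }\Omega.
\]

Suppose that $D\ne\wt D$. Both exteriors are connected. So, after exchanging the media if necessary, there is a nonempty open set $\Gamma\subset\di D$ with $\Gamma\subset\di\Omega\setminus\ol{\wt D}$. Since $\wt z$ is smooth near $\Gamma$, the function $b=\wt z$ is smooth on $\Gamma$. From $|f|=\kappa|b|^2$ we conclude that, for every $u^i\in\Vcal$, the tangential gradient of $f$ vanishes at each zero of $f$ in $\Gamma$.

Let $f_1,f_2$ belong to two linearly independent elements of $\Vcal$. Shrinking $\Gamma$, we may assume that it is connected and that $f_1\ne0$ on $\Gamma$. For $x_0\in\Gamma$ we apply the previous observation to $f_2-(f_2/f_1)(x_0)f_1$, and we find that the gradient of $f_2/f_1$ vanishes at $x_0$. So $f_2/f_1$ is constant on $\Gamma$. Thus some nonzero incident field has $f=0$ on $\Gamma$, which is impossible. Therefore $D=\wt D$. Now $b=\wt b$, which gives $\kappa=\wt\kappa$ on the dense set where $f_1\ne0$.

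Finally, let both media be homogeneous near the boundary. Then $Q=\wt Q$ in a collar. Fix $u^i\neq0$, omit the index $\eps$, and put $w=u-\wt u\in H^2_0(D)$ and $\omega=|u|+|\wt u|$. We have
\[
-\Delta w+Q\bigl(|u|^2u-|\wt u|^2\wt u\bigr)=Pw+(P-\wt P)\wt u-(Q-\wt Q)|\wt u|^2\wt u.
\]
By \eqref{eq:KO} the right hand side is bounded by $C\omega$. We test with $w$ and use the inequality
\begin{equation}\label{eq:Monotone}
\real\bigl(|\alpha|^2\alpha-|\beta|^2\beta\bigr)\ol{(\alpha-\beta)}\ge\tfrac12(|\alpha|^2+|\beta|^2)|\alpha-\beta|^2,\qquad\alpha,\beta\in\mathbb C.
\end{equation}
This gives $\|\nabla w\|^2+\|\omega w\|^2\le C\|\omega w\|$, so both norms are bounded as $\eps\to0$.

Let $\Gamma$ be a component of $\di D$. Choose a smooth vector field $X$, supported in the closed collar of $\Gamma$, with $X=\nu$ on $\Gamma$. Multiplying \eqref{eq:Defoc} by $X\cdot\nabla\ol u$ gives Rellich's identity
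\begin{multline*}
\int_\Gamma\Bigl(|\di_\nu u|^2-\frac12|\nabla u|^2+\frac P2|u|^2-\frac Q4|u|^4\Bigr)\\
=\int_D\Bigl(\real\sum_{j,l}\di_jX_l\,\di_ju\,\di_l\ol u-\dive X\Bigl(\frac12|\nabla u|^2-\frac P2|u|^2+\frac Q4|u|^4\Bigr)\Bigr).
\end{multline*}
We subtract the same identity for $\wt u$. The Cauchy data agree, so \eqref{eq:Energy} yields
\[
\bigl|(P-\wt P)|_\Gamma\bigr|\int_\Gamma|u|^2\le C\bigl((\|\nabla u\|+\|\nabla\wt u\|)\|\nabla w\|+\|\omega^2\|\|\omega w\|+\|\omega\|^2\bigr)\le C\eps^{-3/2}.
\]
Since $\eps^2\int_\Gamma|u|^2\to\int_\Gamma|b|^2>0$, it follows that $P=\wt P$ near $\Gamma$.
\end{proof}

\begin{corollary}
Among Kerr media of a given sign with $q_0$ and $q_1$ constant on each component of $D$, the triple $(D,q_0,q_1)$ is determined by the far field patterns for the incident fields $a_1e^{\rmi k\theta_1\cdot x}+a_2e^{\rmi k\theta_2\cdot x}$ with small $a_1,a_2\in\mathbb C$. Here $k>0$ and $\theta_1\ne\theta_2$ are fixed and arbitrary.
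\end{corollary}

\section{Linearization at the saturated field}
\label{sec:Saturation}
In this section we assume that $q_1$ is smooth in a closed collar, and we extend $\kappa$ to a smooth positive function on $\ol D$. We first choose the incident fields.

\begin{lemma}\label{lmm:Incident}
There are Herglotz waves $u^i_0,\dots,u^i_d$, depending only on $D$ and $k$, whose sound-soft total fields $u^D_j$ are real-valued and such that $f_j=\di_\nu u_j^D$ satisfy
\[
f_0>0\qquad\text{and}\qquad h:=(f_1/f_0,\dots,f_d/f_0):\di D\to\R^d\ \text{ is injective}.
\]
\end{lemma}

\begin{proof}
Suppose that a distribution $\varphi$ on $\di D$ annihilates $f$ for all Herglotz waves, and hence for all plane waves. By Green's formula, $\int_{\di D}\varphi f$ for the plane wave with direction $\theta$ is the far field pattern at $-\theta$ of the radiating solution with boundary values $\varphi$. Rellich's lemma gives $\varphi=0$. So the functions $f$ that belong to Herglotz waves are dense in $C^1(\di D)$.

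Next, $u^D=u^i-\int_{\di D}\Phi_k(\cdot-y)f(y)\,ds(y)$, and $\ol{\Phi_k}=\Phi_k-2\rmi\imag\Phi_k$, where $\imag\Phi_k(\cdot-y)$ is a Herglotz wave. Hence $\ol{u^D}$ and $\real u^D$ are again sound-soft total fields for Herglotz waves. We can therefore choose real fields $u_j^D$ with $f_0$ close to $1$ and $f_j$ close to $x_j$ in $C^1(\di D)$. Then $h$ is close to the inclusion, so it is an embedding.
\end{proof}

We fix such waves and denote their complex span by $\Vcal_D$. If $D$ is a ball, separation of variables shows that $\Vcal_D$ can be taken as the span of the regular spherical waves of degrees $0$ and $1$. For $a\in\R^d$ we put $u^i_a=u^i_0+\sum_{j\ge1}a_ju^i_j$, and we define $u^D_a$ and $f_a$ accordingly. We always take $a$ so small that $f_a>0$.

The next lemma describes the saturated field (cf.\ \cite{BM,LN}).

\begin{lemma}\label{lmm:Large}
There is a positive solution $U$ of $\Delta U+PU-QU^3=0$ in $D$ with
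\[
U=\frac1{\kappa\varrho}+O(1),\qquad\nabla U=\nabla\frac1{\kappa\varrho}+O(\varrho^{-1}).
\]
With $Y=1/U$ and a suitable $K$, the function $1/((1+K\eta)Y+\eta)$ is a subsolution for all $0<\eta\le1$.
\end{lemma}

\begin{proof}
Let $Y_0=\kappa\varrho$. As $2|\nabla Y_0|^2=Q+O(\varrho)$, we have $\Delta Y_0^{-1}+PY_0^{-1}-QY_0^{-3}=O(Y_0^{-2})$. For large $L$ it follows that $Y_0^{-1}+L$ is a supersolution and that $(Y_0^{-1}-L)_+$ is a subsolution. For the latter we use $Y_0^{-3}-(Y_0^{-1}-L)^3\ge LY_0^{-2}$ on its support. The method of sub- and supersolutions on an exhaustion of $D$ gives a solution $U$ between these functions. It is positive by the strong maximum principle. The difference $U-Y_0^{-1}$ is bounded and its Laplacian is $O(\varrho^{-2})$, so its gradient is $O(\varrho^{-1})$.

For a positive function $Z$, the function $1/Z$ is a subsolution if and only if
\[
N(Z):=Z\Delta Z-2|\nabla Z|^2-PZ^2+Q\le0.
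\]
We have $N(Y)=0$ and $\nabla Y=\nabla Y_0+O(\varrho)$, so $\Delta Y$ is bounded. Hence
\[
N\bigl((1+K\eta)Y+\eta\bigr)=-QK\eta(2+K\eta)+\eta(1+K\eta)(\Delta Y-2PY)-P\eta^2,
\]
which is nonpositive for large $K$.
\end{proof}

The radiation condition does not preserve real-valued fields. We now construct solutions that are almost positive in $D$. Let $\lambda_1(D)$ denote the first Dirichlet eigenvalue of $-\Delta$ in $D$.

\begin{proposition}\label{pro:Positive}
Fix $a$. For all sufficiently small $\eps>0$ and $\sigma\ge0$, problem \eqref{eq:Defoc} with incident field $\eps^{-2}(u^i_a+\rmi\sigma u^i_0)$ has a solution that equals $p(1+\rmi t)$ in $D$, where $p$ and $t$ are real and
\begin{equation}\label{eq:Bounds}
|t|\le C(\sigma+\eps),\qquad\frac{1}{C(\varrho+\eps)}\le p\le\frac C{\varrho+\eps},\qquad
0\le U-p\le C\Bigl(\frac\eps{\varrho(\varrho+\eps)}+\frac{\sigma^2}\varrho\Bigr).
\end{equation}
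If $P\le\lambda_1(D)$ in $D$, then this is the only solution for small $\eps$ and $\sigma$.
\end{proposition}

\begin{proof}
Let $D^+$ be the union of $\ol D$ and a thin exterior collar $A$. We take $A$ so thin that $u_a^D>0$ on $\ol A\setminus\di D$ and that $\Delta+k^2$ satisfies the maximum principle in $A$. Let $v_A>0$ solve the Helmholtz equation in $A$ with boundary values $1$. Choose $B>\max\{B_0,2\max f_a\}$ and a small $B'>0$, and define
\[
p_+=\begin{cases}2\eps^{-2}u_a^D+B\eps^{-1}v_A&\text{in }A,\\ B/(\eps+\varrho)&\text{in }D,\end{cases}\qquad
p_-=\begin{cases}\frac12\eps^{-2}u_a^D+B'\eps^{-1}v_A&\text{in }A,\\ B'\eps^{-1}(1-\varrho/\eps)_+^3&\text{in }D.\end{cases}
\]
Both functions are continuous, and $p_-\le p_+$. The jumps of their normal derivatives across $\di D$, exterior minus interior, are
\[
\eps^{-2}\bigl(2f_a-B+O(\eps)\bigr)<0\qquad\text{and}\qquad\eps^{-2}\bigl(\tfrac12f_a-3B'+O(\eps)\bigr)>0,
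\]
respectively. In $D$ we have $\Delta p_-\ge5B'\eps^{-3}(1-\varrho/\eps)_+\ge2Qp_-^3-Pp_-$ for small $B'$ and $\eps$. Together with \eqref{eq:Barrier} this shows that $p_+$ and $p_-$ are a super- and a subsolution in $D^+$ whenever $Q$ is replaced by a coefficient between $Q$ and $2Q$.

Consider pairs of continuous functions $t:\ol{D^+}\to[-1,1]$ and $\beta:\di D\to\{|\cdot|\le2B\}$. Let $z_\beta$ be the radiating solution with boundary values $\beta$, and let
\[
\phi:=\eps^{-2}\bigl(u_a^D+\rmi\sigma u_0^D+\eps z_\beta\bigr).
\]
On $\di D^+$ we have $p_-\le\real\phi\le p_+$ and $|\imag\phi|\le C(\sigma+\eps)\real\phi$ for small $\eps$. Hence there is a positive solution $p$, lying between $p_-$ and $p_+$, of
\[
\Delta p+Pp-Q(1+t^2)p^3=0\ \text{ in }D^+,\qquad p=\real\phi\ \text{ on }\di D^+.
\]
It is unique by Lemma~\ref{lmm:Comparison}. Let $t'$ solve $\dive(p^2\nabla t')=0$ in $D^+$ with $t'=\imag\phi/\real\phi$ on $\di D^+$, and let $\beta'=\eps p(1+\rmi t')|_{\di D}$. By the maximum principle $|t'|\le C(\sigma+\eps)\le1$, and then $|\beta'|\le2B$. For fixed $\eps$ the map $(t,\beta)\mapsto(t',\beta')$ is compact by elliptic estimates and continuous by uniqueness. Schauder's theorem gives a fixed point.

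At the fixed point $p$ and $pt$ solve the same linear equation. So $u=p(1+\rmi t)$ solves the differential equation in \eqref{eq:Defoc} in $D^+$. It agrees with $\phi$ on $\di A$, hence in $A$. Extending it by $\phi$ we obtain a solution of \eqref{eq:Defoc}.

Let $\tau=\max|t|$. In $D$ the function $p$ is a subsolution and $\sqrt{1+\tau^2}\,p$ is a supersolution, and $p\ge B'/\eps$ on $\di D$. Lemma~\ref{lmm:Comparison} and Lemma~\ref{lmm:Large} with $\eta=\eps/B'$ give
\[
(1+\tau^2)^{-1/2}(Y+C\eps)^{-1}\le p\le U.
\]
Since $Y$ is comparable to $\varrho$, this inequality and $p\le p_+$ imply \eqref{eq:Bounds}.

Now let $P\le\lambda_1(D)$, and suppose that a second solution exists along a sequence $\eps,\sigma\to0$. Let $w$ be the difference of the two solutions, normalized by $\|w\|^2+\|w\|^2_{L^2(\di D)}=1$. From \eqref{eq:Weak}, \eqref{eq:DN}, \eqref{eq:Monotone} and \eqref{eq:Bounds} we get
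\[
\|\nabla w\|^2+c\int_D\frac{|w|^2}{(\varrho+\eps)^2}\le\lambda_1(D)\|w\|^2+C\|w\|^2_{L^2(\di D)}.
\]
A subsequence converges weakly in $H^1(D)$ to some $w_0\ne0$. As $w_0/\varrho\in L^2(D)$, we have $w_0\in H^1_0(D)$. In the limit $\|\nabla w_0\|^2+c\|w_0/\varrho\|^2\le\lambda_1(D)\|w_0\|^2$, a contradiction.
\end{proof}

The linearization of \eqref{eq:Defoc} at $U$ decouples. The imaginary part is governed by $-\Delta+W_2$ and the real part by $-\Delta+W_3$, where
\[
W_2:=QU^2-P,\qquad W_3:=3QU^2-P,\qquad W_m=\frac{m(m-1)}{\varrho^2}+O(\varrho^{-1}).
\]
By Hardy's inequality the associated forms are bounded on $H^1_0(D)$, and
\[
\int_D\bigl(|\nabla v|^2+W_2|v|^2\bigr)=\int_DU^2|\nabla(v/U)|^2.
\]
This vanishes only for $v=0$, because $U$ is not square integrable on any component of $D$. As $W_3\ge W_2\ge-C$, both forms are coercive by compactness. So for real $\psi\in L^\infty(D)$ with compact support there is a unique $\zeta_m\in H^1_0(D)$ with
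\begin{equation}\label{eq:Zeta}
(-\Delta+W_m)\zeta_m=\psi.
\end{equation}
By Lemma~\ref{lmm:UCP} in the appendix, $\varrho^{-m}\zeta_m$ has continuous boundary values $T_m\psi$, and $\nabla\zeta_m=O(\varrho^{m-1})$.

\begin{proposition}\label{pro:Expansion}
Let $u$ be the solution from Proposition~\ref{pro:Positive}, and let $\psi$ be as above. As $\eps\to0$,
\begin{align}
\frac1\eps\int_D\psi\,(U-\real u)&\to5\int_{\di D}(T_3\psi)\,\kappa^{-3/2}f_a^{-1/2}&&\text{if }\sigma=0,\label{eq:Amplitude}\\
\frac1\sigma\int_D\psi\,\imag u&\to3\int_{\di D}(T_2\psi)\,\kappa^{-1}\frac{f_0}{f_a}&&\text{if }\sigma=\eps^{1/8}.\label{eq:Phase}
\end{align}
\end{proposition}

\begin{proof}
Let $\ell=(\kappa f_a)^{-1/2}$ and $\varrho=\eps s$. In both cases $\eps U\to1/(\kappa s)$. By Proposition~\ref{pro:Layer}(b), $\eps u\to1/(\kappa(s+\ell))$ in measure on $\di D\times(0,S)$ for every $S$.

Let $\sigma=0$. A direct computation gives
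\[
(-\Delta+W_3)(U-p)=Q(U-p)^2(2U+p)+Qt^2p^3.
\]
We apply Green's formula with $\zeta_3$ on $\{\varrho>r\}$. For fixed $\eps$ the boundary terms are $O(r)$, and therefore
\[
\int_D\psi(U-p)=\int_D\zeta_3Q(U-p)^2(2U+p)+\int_D\zeta_3Qt^2p^3.
\]
By \eqref{eq:Bounds} the last integral is $O(\eps^2)$, and the first integrand on the right is bounded by $C\eps^2(\varrho+\eps)^{-2}$. After division by $\eps$, dominated convergence in the variables $(y,s)$ gives the limit
\[
\int_{\di D}(T_3\psi)\,\frac{2\ell^2}\kappa\int_0^\infty\frac{3s+2\ell}{(s+\ell)^3}\,ds=5\int_{\di D}(T_3\psi)\,\frac\ell\kappa.
\]

Now let $\sigma=\eps^{1/8}$. Then $(-\Delta+W_2)\imag u=Q(U^2-|u|^2)\imag u$, and Green's formula gives
\[
\frac1\sigma\int_D\psi\imag u=\int_D\zeta_2Q(U^2-|u|^2)\frac{\imag u}\sigma.
\]
By \eqref{eq:Bounds} the integrand is bounded by $C\eps(\varrho+\eps)^{-2}+C\sigma^2(\varrho+\eps)^{-1}$. So the region $\varrho>S\eps$ contributes at most $C/S+C\sigma^2|\log\eps|$. For $f=f_a+\rmi\sigma f_0$ we have $\imag(f/|f|)=\sigma f_0/f_a+O(\sigma^3)$. Since $\eps^{1/4}/\sigma\to0$, Proposition~\ref{pro:Layer}(b) shows that
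\[
\frac{\eps\imag u}\sigma\to\frac{f_0/f_a}{\kappa(s+\ell)}\quad\text{in measure on }\di D\times(0,S).
\]
We use bounded convergence on this set and then let $S\to\infty$. The limit is
\[
\int_{\di D}(T_2\psi)\,\frac{f_0}{f_a}\,\frac{2\ell}\kappa\int_0^\infty\frac{2s+\ell}{(s+\ell)^3}\,ds=3\int_{\di D}(T_2\psi)\,\frac{f_0}{\kappa f_a}.\qedhere
\]
\end{proof}

\section{Uniqueness for the refractive index}
\label{sec:Index}

\begin{theorem}\label{thm:Index}
Let $(D,q_0,q_1)$ and $(\wt D,\wt q_0,\wt q_1)$ be Kerr media that are homogeneous near the boundary. Let $\Vcal_D$ be the span of the $d+1$ waves from Lemma~\ref{lmm:Incident}. Suppose that one of the following conditions holds.
\begin{itemize}
\item[(a)] The media have the same sign and the same small data on $\Vcal_D$, and $k^2(1+q_0)\le\lambda_1(D)$ in $D$.
\item[(b)] Both media are defocusing, and $k>0$ is arbitrary. For every incident field in $\Vcal_D$ of sufficiently large norm, each far field pattern produced by the first medium is also produced by the second.
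\end{itemize}
Then $D=\wt D$, $q_0=\wt q_0$ and $q_1=\wt q_1$.
\end{theorem}

\begin{proof}
In both cases Proposition~\ref{pro:Continuation} provides the pairs of solutions used in the proof of Theorem~\ref{thm:Support}. So $D=\wt D$, and for small $\delta$ the media coincide in $D\setminus K$, where $K=\{\varrho\ge2\delta\}$. We put $D'=\{\varrho>\delta\}$.

Let $u$ be a solution from Proposition~\ref{pro:Positive}. Then the second defocusing problem has a solution $\wt u$ with the same incident field and the same far field pattern. In case (b) this is the hypothesis. In case (a) it follows from Proposition~\ref{pro:Continuation} and the uniqueness of $u$. By Rellich's lemma and unique continuation, $u-\wt u$ is supported in $K$.

First we show that $\wt u$ depends Lipschitz continuously on $u$ (cf.\ \cite{JNS}). Let $(u',\wt u')$ be another such pair, or the complex conjugate of one. The function $w=(\wt u-u)-(\wt u'-u')$ is supported in $K$, and \eqref{eq:KO} gives $|\Delta w|\le C(|w|+|u-u'|)$. The elementary Carleman estimate $\gamma\|e^{\gamma x_1}w\|\le C\|e^{\gamma x_1}\Delta w\|$, with $\gamma$ large and fixed, yields
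\begin{equation}\label{eq:Lipschitz}
\|\wt u-\wt u'\|_{L^2(D')}\le C\|u-u'\|_{L^2(D')}.
\end{equation}
By \eqref{eq:Bounds}, $u\to U$ uniformly on $D'$ as $\eps,\sigma\to0$. By \eqref{eq:Lipschitz}, \eqref{eq:KO} and interior estimates, $\wt u$ then converges uniformly on $D'$ to a solution $\wt U$ of the second equation. Moreover, \eqref{eq:Lipschitz} shows that $\wt U$ is real and independent of $a$. We define $\wt W_2$ and $\wt W_3$ on $D'$ using $\wt P$, $\wt Q$ and $\wt U$. As $\wt U=U$ outside $K$, the differences $W_m-\wt W_m$ are supported in $K$.

For $m=3$ let $\sigma=0$, and consider $(U-\real u)/\eps$ and $(\wt U-\real\wt u)/\eps$. For $m=2$ let $\sigma=\eps^{1/8}$, and consider $\imag u/\sigma$ and $\imag\wt u/\sigma$. By \eqref{eq:Bounds} and \eqref{eq:Lipschitz}, the $L^2(D')$-norms of $u-U$ and $\wt u-\wt U$ are $O(\eps)$ in the first case and $O(\sigma)$ in the second. So along a subsequence the quotients converge weakly, to $v$ and $\wt v$, say. The quadratic remainders disappear because $u$ and $\wt u$ converge uniformly. Thus
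\[
(-\Delta+W_m)v=0,\qquad(-\Delta+\wt W_m)\wt v=0\quad\text{in }D',\qquad\operatorname{supp}(v-\wt v)\subset K.
\]

Let $\varphi\in H^1(D')$ be any real solution of $(-\Delta+\wt W_m)\varphi=0$, and put $\psi=(W_m-\wt W_m)\varphi$. This is a bounded function supported in $K$, and it does not depend on $a$. We have
\[
\int_{D'}\psi v=\int_{D'}\varphi\,(-\Delta+\wt W_m)(\wt v-v)=0.
\]
Since $f_a=f_0(1+a\cdot h)$, it follows from \eqref{eq:Amplitude} or \eqref{eq:Phase} that, for all small $a\in\R^d$,
\[
\int_{\di D}(T_m\psi)\,\omega_m\,(1+a\cdot h)^{-r_m}=0.
\]
Here $\omega_m$ is a positive weight, $r_3=1/2$ and $r_2=1$. No Taylor coefficient of $s\mapsto(1+s)^{-r_m}$ at $0$ vanishes. Hence $(T_m\psi)\omega_m$ is orthogonal to all polynomials in $h$. As $h$ is injective, the Stone--Weierstrass theorem gives $T_m\psi=0$.

By Lemma~\ref{lmm:UCP}, the solution $\zeta_m$ of \eqref{eq:Zeta} is therefore supported in $K$. The function $\varphi-\zeta_m$ solves $(-\Delta+W_m)(\varphi-\zeta_m)=0$ in $D'$, and it equals $\varphi$ near $\di D'$. So all Cauchy data for $\wt W_m$ on $\di D'$ are also Cauchy data for $W_m$. The operator $-\Delta+W_m$ is coercive on $H^1_0(D')$. By unique continuation, zero is then not a Dirichlet eigenvalue of $-\Delta+\wt W_m$ either, and the two Dirichlet-to-Neumann maps coincide.

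A bounded potential on a smooth bounded domain is determined by its Dirichlet-to-Neumann map, by \cite{NSU,SU} for $d=3$ and by \cite{BIY,Buk} for $d=2$. We conclude that $W_2=\wt W_2$ and $W_3=\wt W_3$, that is,
\[
P=\wt P\qquad\text{and}\qquad QU^2=\wt Q\wt U^2\qquad\text{in }D'.
\]
Finally, $U-\wt U$ is a compactly supported solution of $(-\Delta+W_2)(U-\wt U)=0$, so it vanishes. Since $U>0$, this gives $Q=\wt Q$.
\end{proof}

\begin{remark}
The space $\Vcal_D$ depends on $D$, which is determined by two plane waves according to Theorem~\ref{thm:Support}. So $d+3$ waves suffice when nothing is known about the support, with the last $d+1$ chosen after the first two have been used. Homogeneity has served only to show that the media coincide in a collar. If this is known in advance, then it is enough that $q_1$ is smooth in the closed collar.\hfill$\lozenge$
\end{remark}

\section*{Conclusions}
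For Kerr media, varying the amplitudes of finitely many incident waves can replace infinitely many incident directions. Two waves determine the support, and $d+1$ suitable waves determine the refractive index under the hypotheses of Theorem~\ref{thm:Index}. These are uniqueness results. They use the Kerr law exactly, and we have not proved stability. We do not know whether one wave determines the support, whether finitely many plane waves determine the interior, or whether the bound on $k$ in Theorem~\ref{thm:Index}(a) can be removed. That bound is used only to ensure that the continued data end on the almost positive solutions.

\appendix
\section{Appendix: Unique continuation from the boundary}
Results of the following type are known for asymptotically hyperbolic manifolds \cite{Maz}. We give a proof for our rough potentials by adding variables, as in axially symmetric potential theory \cite{Wei}.

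\begin{lemma}\label{lmm:UCP}
Let $m\in\{2,3\}$, and let $W=m(m-1)\varrho^{-2}+O(\varrho^{-1})$ be real. Suppose that $\zeta\in H^1_0(D)$ solves $\Delta\zeta=W\zeta$ in a collar. Then $\varrho^{-m}\zeta$ extends continuously to $\di D$, and $\nabla\zeta=O(\varrho^{m-1})$ near $\di D$. If the boundary values of $\varrho^{-m}\zeta$ are zero, then $\zeta=0$ in the collar.
\end{lemma}

\begin{proof}
In normal coordinates the Euclidean metric is $d\varrho^2+g_\varrho$. On $\di D\times\{z\in\R^{2m+1}:|z|<\delta\}$, a manifold of dimension $n=d+2m$, we use the Lipschitz metric $dz^2+g_{|z|}$. On functions of $(y,|z|)$ its Laplacian is $\Delta_*=\Delta+2m\varrho^{-1}\di_\varrho$, where $\varrho=|z|$. The function $\xi(y,z)=|z|^{-m}\zeta(y,|z|)$ belongs to $H^1$ by Hardy's inequality. For $z\ne0$ it satisfies
\[
\Delta_*\xi=V\xi,\qquad V=W-\frac{m(m-1)}{\varrho^2}-\frac{m\Delta\varrho}\varrho=O(|z|^{-1}).
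\]
We have $V\in L^r$ for some $r>n/2$, because $n/2<2m+1$. The set $\{z=0\}$ has zero capacity, so the equation holds across it. By the De Giorgi--Nash--Moser theorem \cite{HL}, $\xi$ is H\"older continuous. Hence $\zeta=O(\varrho^m)$, and interior estimates on balls of radius $\varrho/2$ give the gradient bound.

Suppose that $\xi=0$ on $\{z=0\}$. Fix a point of this set, and choose coordinates on $\di D$ in which the metric is Euclidean at that point. If $\xi$ does not vanish there to infinite order in the $L^2$ sense, then there are radii $r_j\to0$ with $0<\|\xi\|_{L^2(B_{2r_j})}\le C\|\xi\|_{L^2(B_{r_j})}$. We rescale by $r_j$ and normalize in $L^2(B_1)$. The rescaled potentials are $O(r_j/|z|)$, so a subsequence converges locally uniformly in $B_2$ to a nonzero harmonic function. This function is radial in $z$ and vanishes for $z=0$. Its Taylor series $\sum_lh_l(y)|z|^{2l}$ satisfies
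\[
h_0=0,\qquad\Delta_yh_l+(2l+2)(2l+2m+1)h_{l+1}=0.
\]
So it vanishes, which is a contradiction.

Thus $\xi$ vanishes to infinite order at every point of $\{z=0\}$. Strong unique continuation holds for Lipschitz metrics and potentials in $L^{n/2}$ \cite{KT}, and therefore $\xi=0$.
\end{proof}

\end{document}
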